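\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SDer}{SDer}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
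\newtheorem{rem}[thm]{Remark}

\title{Taylor's formula and the enveloping algebra of Hasse--Schmidt derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a commutative algebra over a commutative ring $k$. Narv\'aez Macarro proved that, if $\Der_k(A)$ is finitely generated and projective and all its elements are integrable, then the enveloping algebra of the Hasse--Schmidt derivations of $A$ is isomorphic, as a filtered algebra, to the ring of differential operators $\DD_{A/k}$. We give a short, self-contained proof in the same generality. The inverse isomorphism is read off from a Taylor formula. Neither the graded ring of the enveloping algebra nor the theory of divided powers is needed.
\end{abstract}

\section*{Introduction}

On a smooth affine variety in characteristic $0$, the ring of differential operators has a presentation in terms of functions and vector fields: it is the enveloping algebra of the module of derivations, in the sense of Rinehart \cite{Ri}. In positive characteristic, vector fields no longer generate this ring, and one turns to the higher derivations of Hasse and Schmidt \cite{HS}.

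For a commutative ring $k$ and a commutative $k$-algebra $A$, Narv\'aez Macarro \cite{N20} defined a filtered $k$-algebra $\UU_{A/k}$, generated by $A$ and by one symbol $\bT_{E,\beta}$ for each component $E_\beta$ of each multivariate Hasse--Schmidt derivation $E$. Its relations record composition, the Leibniz rule and substitution of power series. He calls $A$ \emph{HS-smooth} if $\Der_k(A)$ is a finitely generated projective $A$-module and every derivation extends to Hasse--Schmidt derivations of all finite lengths. His main result \cite[Theorem 3.4.6]{N20} is the following.

\begin{thmintro}
For every HS-smooth $k$-algebra $A$, the map $\upsilon:\UU_{A/k}\to\DD_{A/k}$ given by $\bT_{E,\beta}\mapsto E_\beta$ is an isomorphism of filtered $k$-algebras.
\end{thmintro}

Nothing is assumed about $k$ or about the module of differentials $\Omega_{A/k}$, so one cannot appeal to \'etale coordinates. The proof in \cite{N20} has four steps. The ring $\gr\UU_{A/k}$ is shown to be commutative, by degree estimates for commutators of Hasse--Schmidt derivations. Series of exponential type are then used to map the divided power algebra $\Gamma_A\Der_k(A)$ to $\gr\UU_{A/k}$. This map is proved surjective by means of the generation theorem \cite[Theorem 1]{N18}. It is proved injective by means of the isomorphism $\Gamma_A\Der_k(A)\simeq\gr\DD_{A/k}$ of \cite{N09}. When $\QQ\subset k$, one can also pass through the comparison of $\UU_{A/k}$ with Rinehart's algebra in \cite{N19}. We know of no other proof of the general case.

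In this paper we replace these four steps, together with the two theorems they import, by a direct construction of $\upsilon^{-1}$. Fix $m\geq1$, and let $S$ be the symmetric algebra of the dual of $\Der_k(A)$, truncated above degree $m$. Integrability gives a $k$-algebra map $\Phi:A\to S$. A computation of symbols then gives a Taylor formula:
\begin{quote}
every differential operator of order $\leq m$ equals $\xi\circ\Phi$ for a unique $A$-linear form $\xi$ on $S$.
\end{quote}
This provides a linear right inverse of $\upsilon$ on operators of order $\leq m$. It also shows that a Hasse--Schmidt derivation truncated above degree $m$, viewed as a ring map, factors through $\Phi$ by a unique \emph{linear} map. The main point is that uniqueness forces this linear map to be \emph{multiplicative}. It therefore defines a substitution, and the corresponding relation in $\UU_{A/k}$ says that our right inverse is also a left inverse.

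Several ingredients come from earlier work. The description of symbols by multiderivations, and Lemma \ref{lem:multi} in the language of $\Omega_{A/k}$, are in \cite{N09}. Our Taylor formula is a filtered lift of the description of $\gr\DD_{A/k}$ given there. Its classical model is \cite[16.11.2]{EGA}, and $\Phi$ is an analogue of the formal exponential maps of differential geometry, whose transposes are Poincar\'e--Birkhoff--Witt isomorphisms \cite{EW,LSX}. The idea of expressing all Hasse--Schmidt derivations through an ordered product of fixed ones is due to Fern\'andez-Lebr\'on and Narv\'aez Macarro \cite[Theorem 2.8]{FN}. It was recast in terms of substitutions in \cite{N18} and used in \cite{N20}. What we add is the deduction of such an expression from Taylor's formula, with coefficients depending linearly on the operator $E_\beta$, and the resulting inversion of $\upsilon$. None of these references is needed for the proofs.

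The paper is organized as follows. Section 1 fixes notation and contains two elementary lemmas on differential operators. Section 2 gives the definitions entering the theorem and two immediate properties of $\UU_{A/k}$. Section 3 proves Taylor's formula and the theorem, and ends with some remarks.

\section{Notations and preliminaries}

\subsection{Notations}

\begin{itemize}
\item[-)] $A$ denotes a commutative algebra over a commutative ring $k$. A \emph{$k$-algebra over $A$} is an associative $k$-algebra $R$ with a $k$-algebra map $A\to R$.
\item[-)] $M^\vee=\Hom_A(M,A)$ is the dual of an $A$-module $M$.
\item[-)] $L=\Der_k(A)$. For $a\in A$, the form $\widehat a\in L^\vee$ is given by $\widehat a(\delta)=\delta(a)$. The map $a\mapsto\widehat a$ is a $k$-derivation.
\item[-)] $\bfs=(s_1,\dots,s_p)$ and $\bft=(t_1,\dots,t_q)$ are finite families of variables.
\item[-)] $\N^p$ is ordered componentwise, and $|\alpha|=\alpha_1+\dots+\alpha_p$. We put $\fn_\beta=\{\alpha\mid\alpha\leq\beta\}$ and $\ft_m=\{\alpha\mid|\alpha|\leq m\}$.
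\end{itemize}

\subsection{Power series and substitution maps}

A \emph{co-ideal} will mean a non-empty subset $\Delta\subset\N^p$ such that $\fn_\alpha\subset\Delta$ for all $\alpha\in\Delta$. For a ring $R$, let $R[[\bfs]]_\Delta$ be the ring of series $r=\sum_{\alpha\in\Delta}r_\alpha\bfs^\alpha$ in central variables, where monomials with exponent outside $\Delta$ are set equal to zero.

A \emph{substitution map} is an $A$-algebra map $\varphi:A[[\bfs]]_\Delta\to A[[\bft]]_\nabla$ such that each $\varphi(s_i)$ has constant term $0$. We write $\bC_\beta(\varphi,\alpha)$ for the coefficient of $\bft^\beta$ in $\varphi(\bfs^\alpha)$. It vanishes when $|\alpha|>|\beta|$. If $R$ is a $k$-algebra over $A$ and $r\in R[[\bfs]]_\Delta$, the series $\varphi\bullet r\in R[[\bft]]_\nabla$ is defined by
\[
(\varphi\bullet r)_\beta=\sum_{\alpha\in\Delta}\bC_\beta(\varphi,\alpha)\,r_\alpha .
\]
Truncation to a smaller co-ideal is a substitution map. So are the inclusions $\iota$ and $\kappa$ of $A[[\bfs]]_\Delta$ and $A[[\bft]]_\nabla$ in $A[[\bfs,\bft]]_{\Delta\times\nabla}$. The \emph{external product} of $r\in R[[\bfs]]_\Delta$ and $r'\in R[[\bft]]_\nabla$ is
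\begin{equation}\label{eq:ext}
r\boxtimes r'=(\iota\bullet r)(\kappa\bullet r')=\sum_{\alpha,\beta}r_\alpha r'_\beta\,\bfs^\alpha\bft^\beta .
\end{equation}

\subsection{Differential operators and their symbols}

For $P\in\End_k(A)$ and $a_1,\dots,a_r\in A$, acting by multiplication, put
\[
[P;a_1,\dots,a_r]=[\cdots[[P,a_1],a_2],\dots,a_r].
\]
By definition, $P$ is a differential operator of order $\leq r$ if all its $(r+1)$-fold brackets vanish. These operators form a left $A$-module $\DD^r$, with $\DD^{-1}=0$ and $\DD^0=A$. The $\DD^r$ filter the ring $\DD_{A/k}=\bigcup_r\DD^r$.

Let $\SDer^r$ be the module of symmetric maps $A^r\to A$ which are $k$-derivations in each variable, with $\SDer^0=A$. If $P\in\DD^r$, then $[P;a_1,\dots,a_r]$ lies in $\DD^0=A$. It is symmetric in the $a_i$ because the operations $[-,a_i]$ commute. It is a $k$-derivation in $a_r$ because $[Q,ab]=[Q,a]b+a[Q,b]$. It vanishes identically if and only if $P\in\DD^{r-1}$. Hence the $r$-fold bracket defines an injective $A$-linear \emph{symbol map}
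\[
\sigma_r:\DD^r/\DD^{r-1}\hookrightarrow\SDer^r .
\]

\begin{lemma}\label{lem:bracket}
Let $B$ be a commutative $A$-algebra, $\Phi:A\to B$ a $k$-algebra map and $\xi\in B^\vee$. For all $a_1,\dots,a_r,x\in A$,
\[
[\xi\circ\Phi;a_1,\dots,a_r](x)=\xi\Big(\Phi(x)\prod_{i=1}^r\big(\Phi(a_i)-a_i\big)\Big).
\]
\end{lemma}

\begin{proof}
We have $[\xi\circ\Phi,a](x)=\xi(\Phi(ax))-a\,\xi(\Phi(x))=\xi'(\Phi(x))$, where $\xi'\in B^\vee$ is the form $b\mapsto\xi\big(b\,(\Phi(a)-a)\big)$. Now iterate.
\end{proof}

\begin{lemma}\label{lem:multi}
Suppose that $L$ is finitely generated and projective. For every $r\geq0$, the following map is bijective:
\[
(\Sym^r_AL^\vee)^\vee\longrightarrow\SDer^r,\qquad
\xi\longmapsto\big[(a_1,\dots,a_r)\mapsto\xi(\widehat a_1\cdots\widehat a_r)\big].
\]
\end{lemma}

\begin{proof}
For $r=1$ this is an $A$-linear map $j:L^{\vee\vee}\to L$. It is left inverse to the biduality isomorphism $L\to L^{\vee\vee}$, so it is an isomorphism.

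In general we treat one variable at a time. Let $M_i$ be the set of maps $(L^\vee)^i\times A^{r-i}\to A$ which are $A$-linear in each of the first $i$ variables and are $k$-derivations in each of the others. Composition with $a\mapsto\widehat a$ in the $i$-th variable gives a map $M_i\to M_{i-1}$. To invert it, fix all the other variables and apply $j^{-1}$. The linearity and Leibniz identities in those other variables are $A$-linear relations between elements of $L$, so $j^{-1}$ preserves them. Thus the composite $M_r\to M_0$ is bijective. It commutes with permutations of the variables, so it restricts to a bijection between the symmetric elements. This restriction is the map in the statement.
\end{proof}

\section{Hasse--Schmidt derivations}

The definitions in this section are those of \cite[\S\S 2.1, 2.3, 3.3]{N20}.

\subsection{Definitions and HS-smooth algebras}

\begin{defi}
A \emph{Hasse--Schmidt derivation} (or \emph{HS-derivation}) indexed by a co-ideal $\Delta\subset\N^p$ is a series $D\in\End_k(A)[[\bfs]]_\Delta$ such that $D_0=\Id$ and
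\[
\Phi_D:A\longrightarrow A[[\bfs]]_\Delta,\qquad\Phi_D(a)=\sum_{\alpha\in\Delta}D_\alpha(a)\,\bfs^\alpha,
\]
is a $k$-algebra map. The set of these series is denoted by $\HS^p_k(A;\Delta)$.
\end{defi}

HS-derivations correspond to the $k[[\bfs]]_\Delta$-algebra automorphisms of $A[[\bfs]]_\Delta$ which reduce to the identity modulo $\bfs$. They therefore form a group under the product of series, written $D\circ E$, with unit $\mathbb{I}$. They are stable under substitution maps, since $\Phi_{\varphi\bullet D}=\varphi\circ\Phi_D$. In particular they are stable under truncations and, by (\ref{eq:ext}), under external products.

\begin{defi}
An \emph{$m$-integral} of $\delta\in L$ is an element $D\in\HS^1_k(A;\ft_m)$ with $D_1=\delta$. The $k$-algebra $A$ is \emph{HS-smooth} if $L$ is a finitely generated projective $A$-module and each $\delta\in L$ has an $m$-integral for every integer $m\geq1$.\footnote{In \cite[\S 2.3]{N20} the integrability condition is listed with two equivalent conditions on $\gr\DD_{A/k}$. We use neither of them.}
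\end{defi}

\subsection{The enveloping algebra}

\begin{defi}
The \emph{enveloping algebra} $\UU_{A/k}$ is the $k$-algebra over $A$ with the following presentation. There is a generator $\bT_{D,\alpha}$ for each $p$, each co-ideal $\Delta\subset\N^p$, each $D\in\HS^p_k(A;\Delta)$ and each $\alpha\in\Delta$. In terms of the series $\bT(D)=\sum_\alpha\bT_{D,\alpha}\bfs^\alpha$, the relations are
\begin{itemize}
\item[(R1)] $\bT(\mathbb{I})=1$ and $\bT(D\circ E)=\bT(D)\,\bT(E)$;
\item[(R2)] $\bT(D)\,a=\Phi_D(a)\,\bT(D)$ for all $a\in A$;
\item[(R3)] $\bT(\varphi\bullet D)=\varphi\bullet\bT(D)$ for all substitution maps $\varphi$ with source $A[[\bfs]]_\Delta$.
\end{itemize}
Let $\ell_\alpha(D)$ be the least $|\gamma|$ such that $0\neq\gamma\leq\alpha$ and $D_\gamma\neq0$, or $\infty$ if there is no such $\gamma$. Give the elements of $A$ degree $0$, and put
\begin{equation}\label{eq:deg}
\deg\bT_{D,\alpha}=\big\lfloor|\alpha|/\ell_\alpha(D)\big\rfloor\leq|\alpha| .
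\end{equation}
The algebra $\UU_{A/k}$ is filtered by the $k$-modules $\UU^m$ spanned by the words of total degree $\leq m$ in the elements of $A$ and the $\bT_{D,\alpha}$.
\end{defi}

Coefficientwise, (R1)--(R3) are the relations (i)--(v) of \cite[\S 3.3]{N20}. There, $\bT_{\mathbb{I},0}=1$ is imposed only for $\Delta=\{0\}$, and follows for all $\Delta$ by truncation. The next two lemmas hold for any $A$.

\begin{lemma}\label{lem:upsilon}
There is a unique map $\upsilon:\UU_{A/k}\to\DD_{A/k}$ of $k$-algebras over $A$ such that $\upsilon(\bT_{D,\alpha})=D_\alpha$. It satisfies $\upsilon(\UU^m)\subset\DD^m$.
\end{lemma}

\begin{proof}
Relations (R1)--(R3) hold in $\End_k(A)$ with $D$ in place of $\bT(D)$, so it suffices to show that $D_\alpha$ has order $\leq\deg\bT_{D,\alpha}$. Apply Lemma \ref{lem:bracket} with $B=A[[\bfs]]_{\fn_\alpha}$, with $\Phi$ the truncation of $\Phi_D$, and with $\xi$ the coefficient of $\bfs^\alpha$. All terms of $\Phi(a)-a$ have degree $\geq\ell_\alpha(D)$. Hence the $r$-fold brackets of $D_\alpha=\xi\circ\Phi$ vanish for $r>|\alpha|/\ell_\alpha(D)$.
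\end{proof}

\begin{lemma}\label{lem:span}
As a left $A$-module, $\UU_{A/k}$ is spanned by the $\bT_{E,\beta}$ with $E$ indexed by a finite co-ideal.
\end{lemma}

\begin{proof}
The left $A$-span of all the $\bT_{E,\beta}$ contains $A$ by (R1), and is stable under right multiplication by $A$ by (R2). From (\ref{eq:ext}), (R1) and (R3) we get $\bT(D)\boxtimes\bT(E)=\bT(D\boxtimes E)$, that is,
\[
\bT_{D,\alpha}\,\bT_{E,\beta}=\bT_{D\boxtimes E,(\alpha,\beta)} .
\]
So this span is a subalgebra, and hence is all of $\UU_{A/k}$. Finally, by (R3), $\bT_{E,\beta}$ does not change when $E$ is replaced by its truncation to $\fn_\beta$.
\end{proof}

\section{Main results}

In this section $A$ is an HS-smooth $k$-algebra.

\subsection{Taylor's formula}\label{sec:taylor}

Since $L$ is finitely generated and projective, we can choose $\delta_1,\dots,\delta_n\in L$ and $\lambda_1,\dots,\lambda_n\in L^\vee$ such that $\delta=\sum_i\lambda_i(\delta)\,\delta_i$ for every $\delta\in L$. Evaluating at $a\in A$ gives
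\begin{equation}\label{eq:dual}
\widehat a=\sum_{i=1}^n\delta_i(a)\,\lambda_i .
\end{equation}
Fix an integer $m\geq1$, and choose an $m$-integral $D^{(i)}$ of each $\delta_i$. From now on, $D\in\HS^n_k(A;\ft_m)$ denotes the truncation of $D^{(1)}\boxtimes\dots\boxtimes D^{(n)}$ to $\ft_m$. The coefficient of $s_i$ in $D$ is $\delta_i$.

Let $S$ be the quotient of $\Sym_AL^\vee$ by its part of degree $>m$. Thus
\[
S=\bigoplus_{r=0}^mS_r,\qquad S^\vee=\bigoplus_{r=0}^mS_r^\vee,\qquad\text{where }S_r=\Sym^r_AL^\vee .
\]
Let $\pi:A[[s_1,\dots,s_n]]_{\ft_m}\to S$ be the $A$-algebra map with $\pi(s_i)=\lambda_i$, and consider the $k$-algebra map
\[
\Phi=\pi\circ\Phi_D:A\longrightarrow S,\qquad\Phi(a)=\sum_{|\alpha|\leq m}D_\alpha(a)\,\lambda^\alpha .
\]
By (\ref{eq:dual}),
\begin{equation}\label{eq:first}
\Phi(a)=a+\widehat a+(\text{terms of degree}\geq2).
\end{equation}

\begin{prop}[Taylor's formula]\label{prop:taylor}
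The map $\xi\mapsto\xi\circ\Phi$ is an isomorphism of left $A$-modules $S^\vee\to\DD^m$.
\end{prop}

\begin{proof}
The map is clearly $A$-linear. Let $0\leq r\leq m$ and $\xi\in S_r^\vee$. By Lemma \ref{lem:bracket} and (\ref{eq:first}), the $(r+1)$-fold brackets of $\xi\circ\Phi$ vanish, and
\[
[\xi\circ\Phi;a_1,\dots,a_r]=\xi(\widehat a_1\cdots\widehat a_r).
\]
Thus $\xi\circ\Phi\in\DD^r$, and the composite
\[
S_r^\vee\longrightarrow\DD^r/\DD^{r-1}\xrightarrow{\ \sigma_r\ }\SDer^r
\]
is the bijection of Lemma \ref{lem:multi}. As $\sigma_r$ is injective, the first arrow is bijective. By induction on $r$, so is $S_0^\vee\oplus\dots\oplus S_r^\vee\to\DD^r$.
\end{proof}

We write $P\mapsto\xi_P$ for the inverse isomorphism, so that
\begin{equation}\label{eq:taylor}
P=\xi_P\circ\Phi=\sum_{|\alpha|\leq m}\xi_P(\lambda^\alpha)\,D_\alpha\qquad\text{for all }P\in\DD^m .
\end{equation}
When the $\delta_i$ are not a basis, the $D_\alpha$ are linearly dependent, and (\ref{eq:taylor}) selects one expansion of $P$ among several. We now show that, for the components of an HS-derivation, the selected expansions come from a substitution map.

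\begin{prop}\label{prop:subst}
Let $E\in\HS^q_k(A;\nabla)$, with $\nabla\subset\ft_m$. There is a substitution map $\varphi:A[[\bfs]]_{\ft_m}\to A[[\bft]]_\nabla$ such that $E=\varphi\bullet D$ and
\[
\bC_\beta(\varphi,\alpha)=\xi_{E_\beta}(\lambda^\alpha)\qquad\text{for all }\beta\in\nabla,\ |\alpha|\leq m .
\]
\end{prop}

\begin{proof}
Define an $A$-linear map
\[
\psi:S\longrightarrow A[[\bft]]_\nabla,\qquad\psi(f)=\sum_{\beta\in\nabla}\xi_{E_\beta}(f)\,\bft^\beta .
\]
This makes sense because $E_\beta\in\DD^m$ by Lemma \ref{lem:upsilon}. By construction $\psi\circ\Phi=\Phi_E$, and in particular $\psi(1)=1$.

An $A$-linear map $S\to A[[\bft]]_\nabla$ which vanishes on $\Phi(A)$ is zero, by Proposition \ref{prop:taylor} applied to each coefficient. Now the $A$-bilinear map
\[
(f,g)\longmapsto\psi(fg)-\psi(f)\psi(g)
\]
vanishes on $\Phi(A)\times\Phi(A)$, since $\Phi$ and $\Phi_E$ are multiplicative. Hence it vanishes on $S\times\Phi(A)$, and then on $S\times S$. So $\psi$ is an $A$-algebra map.

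By (\ref{eq:first}), $\xi_{E_0}=\xi_{\Id}$ is the projection $S\to S_0=A$, so each $\psi(\lambda_i)$ has constant term $0$. Therefore $\varphi=\psi\circ\pi$ is a substitution map. It has the required coefficients because $\varphi(\bfs^\alpha)=\psi(\lambda^\alpha)$, and $E=\varphi\bullet D$ because $\varphi\circ\Phi_D=\psi\circ\Phi=\Phi_E$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{thm}\label{thm:main}
For every HS-smooth $k$-algebra $A$, the map $\upsilon:\UU_{A/k}\to\DD_{A/k}$ is an isomorphism of filtered $k$-algebras: it is bijective, and $\upsilon(\UU^m)=\DD^m$ for all $m\geq0$.
\end{thm}

\begin{proof}
For each $m\geq1$, make the choices of \S\ref{sec:taylor} and define a left $A$-linear map
\[
\rho_m:\DD^m\longrightarrow\UU^m,\qquad\rho_m(P)=\sum_{|\alpha|\leq m}\xi_P(\lambda^\alpha)\,\bT_{D,\alpha}.
\]
Its values lie in $\UU^m$ by (\ref{eq:deg}), and $\upsilon(\rho_m(P))=P$ by (\ref{eq:taylor}). Together with Lemma \ref{lem:upsilon}, this gives $\upsilon(\UU^m)=\DD^m$. The same equality holds for $m=0$, since $\DD^0=A$.

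It remains to prove injectivity. Let $E$ be an HS-derivation indexed by a co-ideal contained in $\ft_m$. Relation (R3), for the substitution map of Proposition \ref{prop:subst}, reads
\[
\bT_{E,\beta}=\sum_{|\alpha|\leq m}\xi_{E_\beta}(\lambda^\alpha)\,\bT_{D,\alpha}=\rho_m(E_\beta)=\rho_m\big(\upsilon(\bT_{E,\beta})\big).
\]
By Lemma \ref{lem:span}, any given $u\in\UU_{A/k}$ is a left $A$-linear combination of such elements $\bT_{E,\beta}$ once $m$ is large enough. For such an $m$ we have $u=\rho_m(\upsilon(u))$, so $\upsilon(u)=0$ implies $u=0$.
\end{proof}

A left (resp.\ right) \emph{HS-module} \cite[\S 3.1]{N20} is an $A$-module $M$ together with one series for each HS-derivation, with coefficients in $\End_k(M)$ (resp.\ in its opposite ring), such that (R1)--(R3) hold. Morphisms are the $A$-linear maps commuting with all the coefficients. By the presentation of $\UU_{A/k}$, these are exactly the left (resp.\ right) $\UU_{A/k}$-modules and their morphisms. We thus recover \cite[Corollary 3.4.7]{N20}.

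\begin{cor}
Over an HS-smooth $k$-algebra $A$, restriction along $\upsilon$ is an isomorphism from the category of left (resp.\ right) $\DD_{A/k}$-modules to that of left (resp.\ right) HS-modules.
\end{cor}

\subsection{Further remarks}

\begin{exam}
Let $A=k[x]$, $n=1$, $\delta_1=d/dx$ and $\lambda=\widehat x$, and take $D$ with $\Phi_D(f)=f(x+s)$. Then $S=A[\lambda]/(\lambda^{m+1})$ and $\Phi(f)=f(x+\lambda)$. Lemma \ref{lem:bracket} gives $\xi_P(\lambda^r)=[P;x,\dots,x](1)$, with $r$ copies of $x$. Formula (\ref{eq:taylor}) is then the usual expansion of $P$ in Hasse derivatives, and the substitution of Proposition \ref{prop:subst} is $s\mapsto\Phi_E(x)-x$.
\end{exam}

\begin{rem}
Relations (R1) and (R2) were needed only in Lemma \ref{lem:span}, to show that the $\bT_{E,\beta}$ span $\UU_{A/k}$. Let $N$ be the left $A$-\emph{module} with generators $\bT_{E,\beta}$ and with the relations (R3) alone. By truncation, $N$ is spanned by the generators attached to finite co-ideals. The proof of Theorem \ref{thm:main}, with $\rho_m$ taking its values in $N$, shows that $N\to\DD_{A/k}$ is bijective. So, over an HS-smooth algebra, every left $A$-linear relation between components of HS-derivations is a linear combination of substitution relations.
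\end{rem}

\end{document}
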